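\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{tikz}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{A Near-Quartic Lower Bound for Straight Skeletons of Polyhedra in Three Dimensions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{A Near-Quartic Lower Bound for Straight Skeletons in Three Dimensions}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Computational geometry}
\keywords{Straight skeleton, mitered offset, three dimensions, collapse process, combinatorial complexity, monotone paths}

\begin{document}
\maketitle

\begin{abstract}
The straight skeleton of a polyhedron is traced by its edges while all facets move inward at unit speed. For a polyhedron with $n$ facets it trivially has complexity $O(n^4)$, and the best known lower bound has been $\Omega(n^2\alpha^2(n))$ since 2008. We show that the trivial exponent is the right one. For every $\eps>0$ there are polyhedra in general position, homeomorphic to a ball, all of whose straight skeletons have $\Omega(n^{4-\eps})$ nodes. This conflicts with a cubic upper bound stated in the literature.

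We analyze the shrinking polyhedron as a collapse process. Events are classified by the linear dependence among four facet normals, and we identify four event types whose outcome is forced. Using only these, the process cuts $O(n)$ facets into $n^{2-\eps}$ thin rods and seals them in a chamber. There the rods grow into a floor and a ceiling, and every crest of the floor collides with every crest of the ceiling.

The same method shows that a single mitered offset has worst-case complexity $\Theta(n^3)$.
\end{abstract}

\section{Introduction}

The straight skeleton is a piecewise linear alternative to the medial axis. Each boundary piece of a shape moves inward, parallel to itself and at unit speed. The intermediate shapes are the \emph{mitered offsets}, and the skeleton is the locus where different pieces meet. In this paper, we determine the exponent of its worst-case complexity for polyhedra in $\R^3$.

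In the plane, the combinatorics is well understood. The straight skeleton of a simple $n$-gon is a tree of size $O(n)$~\cite{AAAG}. The difficulties there are algorithmic, and they come from sharp reflex vertices, which can move arbitrarily fast~\cite{EE}.

Much less is known in three dimensions. Barequet, Eppstein, Goodrich, and Vaxman~\cite{BEGV} proved an $O(n^2)$ bound for orthogonal polyhedra and observed that the skeleton of a general polyhedron need not be unique. They also gave a lower bound of $\Omega(n^2\alpha^2(n))$, where $\alpha$ is the inverse Ackermann function. In their construction, a floor and a ceiling, each with $\Omega(n\alpha(n))$ parallel edges, collide crosswise. We know of no better lower bound. An upper bound of $O(n^4)$ is immediate, since every event is determined by four planes. Aurenhammer and Walzl~\cite{AW} studied the definition and the generic events in depth, using arrangements of offset planes, and stated an upper bound of $O(n^d)$ in $\R^d$.

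Papadopoulou, Suderland, and Wang~\cite{PSW} recently analyzed a related inward sweep, the \emph{collapse process} for the farthest Voronoi diagram of lines. They restrict the possible events by showing that no face appears without an ancestor, and they read off the type of a vertex event from the four gradients at the vertex. Analogues of these two ideas apply to straight skeletons, where they certify that a prescribed evolution of a polyhedron is the only possible one. In their setting, a ray property also prevents faces from growing or merging. Facets of an offset can do both, and our construction depends on this.

\subparagraph*{Contribution.}
We show that for every $\eps>0$ the straight skeleton of a polyhedron with $n$ facets can have $\Omega(n^{4-\eps})$ nodes (Theorem~\ref{thm:main}). The worst-case complexity is therefore $n^{4-o(1)}$. The polyhedra are topological balls in general position, all facets have the same speed, and the bound holds however ambiguous events are resolved. We also show that a single offset can have $\Omega(n^3)$ vertices, which is tight (Theorem~\ref{thm:offset}).

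The last step of the construction is the floor and ceiling collision of~\cite{BEGV}. The new part is a mechanism by which the process builds, from $O(n)$ facets, a floor with $n^{2-\eps}$ parallel edges. A cross-section of this floor is a long monotone path in a line arrangement. Such paths were constructed in~\cite{Mat,RT} and, with length $n^{2-o(1)}$, by Balogh et al.~\cite{BRSSS}. Zanotti~\cite{Zan} used them to obtain piecewise affine functions with many pieces. Those functions are prescribed freely, whereas each of our pieces has to descend from one of the $n$ original facets.

Theorem~\ref{thm:main} conflicts with the case $d=3$ of the upper bound stated in~\cite{AW}. We have not traced the conflict to a particular step of that argument. We therefore define the process in full and verify every event on which the count depends. No proof below relies on the works cited.

\section{Preliminaries}\label{sec:prelim}

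Let $P\subset\R^3$ be a polyhedron with $n$ facets that is homeomorphic to a ball. With each facet we associate the signed distance function $f$ of its plane, positive on the side where $P$ touches the facet. Let $F$ be the set of these functions. At time $t$, the \emph{moving plane} of $f$ is $\{f=t\}$. We often call $f$ itself a plane.

We say that $P$ is in \emph{general position} if (1) any three gradients $\nabla f$ are linearly independent, and (2) any four moving planes have a common point at exactly one time, and these times are nonzero and distinct. An arbitrarily small perturbation of the planes achieves both conditions.

The moving planes form an arrangement $\A(t)$. A three-dimensional cell of $\A(t)$ is determined by its \emph{sign set} $\{f\in F \mid f>t\}$. We use the sign set to follow the cell through the time interval in which it exists. Two cells share a two-dimensional face exactly when their sign sets differ in one element. An \emph{event} is a point and time at which four moving planes meet. At an event, one tetrahedral cell vanishes and a \emph{new tetrahedron} appears. Cells appear and vanish in no other way.

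\begin{definition}[Shrinking process]\label{def:process}
A \emph{shrinking process} of $P$ is a family $(P_t)_{t\ge0}$ with $P_0=P$. Each \emph{offset} $P_t$ is the closure of a union of cells of $\A(t)$, called the \emph{inside} cells, and the following hold.
\begin{description}
\item[(S1)] A cell keeps its status, inside or outside, as long as it exists.
\item[(S2)] If an inside cell and an outside cell share a face on the plane $f$, then the inside cell lies in $\{f>t\}$.
\item[(S3)] Just after an event, no triangle of the new tetrahedron is an entire facet of $P_t$.
\end{description}
Here a facet is a maximal edge-connected union of boundary faces on one plane.
\end{definition}

These conditions say that the boundary moves continuously, that facets move inward, and that no facet is created from nothing. They impose no rule for choosing among several admissible outcomes of an event. By (S1) and (S2), a point that has left $P_t$ never returns. We call the complement of $P_t$ the \emph{rock}.

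The \emph{straight skeleton} of a shrinking process is the complex traced by the edges and vertices of the offsets. Its \emph{nodes} are the events at which the structure of $P_t$ changes. The skeleton is the projection of a union of faces in the arrangement of the hyperplanes $\{f=t\}\subset\R^4$, so it has complexity $O(n^4)$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is a constant $c>0$ such that, for all large $n$, some polyhedron in general position, homeomorphic to a ball and with at most $n$ facets, edges, and vertices, has at least $c\,n^{4-\eps}$ nodes in each of its straight skeletons.
\end{theorem}

\section{The Shrinking Process and Four Forced Event Types}\label{sec:events}

By (S1), the only decision at an event is the status of the new tetrahedron. Let $I$ be the set of the four planes of an event at time $t_0$. Near the event, we name the cells by their sign sets within $I$. Let $S\subseteq I$ be the sign set of the new tetrahedron. We write $S+j$ and $S-k$ for adding and removing one element.

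\begin{lemma}[Sign test]\label{lem:sign}
Let $\sum_{f\in I}\lambda_f\nabla f=0$ with $\sum_{f\in I}\lambda_f=1$. Then $S=\{f\in I\mid\lambda_f<0\}$. The vanishing tetrahedron is $I\setminus S$, and the other $14$ cells persist through the event.
\end{lemma}
\begin{proof}
By general position, the $\lambda_f$ exist, are unique, and are nonzero. At time $t$, the map $p\mapsto(f(p)-t)_{f\in I}$ is an affine bijection from $\R^3$ onto the hyperplane $\sum_f\lambda_f\xi_f=t_0-t$. The open orthant in which all $\lambda_f\xi_f$ are negative meets this hyperplane exactly when $t>t_0$. The opposite orthant meets it exactly when $t<t_0$, and every other orthant always does.
\end{proof}

The signs of the $\lambda_f$ tell whether the spherical convex hull of the four gradients is a triangle, a quadrilateral, or the whole sphere. Lemma~\ref{lem:sign} is thus the counterpart of the vertex classification in~\cite{PSW}. The test is unaffected by an affine change of coordinates. If the conditions $f>t$ are rescaled to $\ell_f>v_ft$, one takes the dependence among the $\nabla\ell_f$ with $\sum_f\lambda_fv_f>0$.

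\subsection{Forced Events}

We describe offsets locally by monotone Boolean formulas. In a formula, the letter $f$ stands for the condition $f>t$, and the value $1$ means inside. A formula $g$ in the planes of $I$ is thus a monotone function on the subsets of $I$.

\begin{theorem}[Forced events]\label{thm:forced}
Suppose that a monotone formula $g$ gives the statuses of the $14$ persisting cells at an event. In each of the following cases, every shrinking process gives the new tetrahedron the status $g(S)$.
\begin{enumerate}
\item \emph{(Passive event).} The value of $g$ is independent of one of the four planes.
\item \emph{(Impact event).} $g(S+j)=0$ for some $j\notin S$.
\item \emph{(Shadow event).} $g(S-k)=1$ for some $k\in S$.
\item \emph{(Wrap event).} $g=(p\vee q)\wedge(c\vee c')$ and $S=\{p,q\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
In case~2 we have $g(S)=0$, and the status $1$ would violate (S2) on the plane $j$. Case~3 is symmetric.

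For the other cases, let $S^i$ denote $S$ with the membership of $i$ reversed. The triangle of the new tetrahedron on the plane $i$ separates $S$ from $S^i$. The three faces of this plane that share an edge with the triangle separate $S^l$ from $(S^l)^i$, for $l\neq i$. These six cells all persist.

In case~1, let $g$ be independent of $i$. None of the three adjacent faces is on the boundary of $P_t$, and $S^i$ has status $g(S)$. If $S$ had the other status, the triangle would be an entire facet, contradicting (S3).

In case~4 we have $g(S)=0$. If $S$ were inside, the triangle on $p$ would be on the boundary, because $g(\{q\})=0$. Its adjacent faces separate $\{p\}$ from $\emptyset$, $\{p,q,c\}$ from $\{q,c\}$, and $\{p,q,c'\}$ from $\{q,c'\}$. The two cells of each pair have equal status, so (S3) fails again.
\end{proof}

We call events of these four types \emph{forced}. Other events may have two admissible outcomes, but there is always at least one.

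\begin{proposition}\label{prop:exist}
Every polyhedron in general position has a shrinking process.
\end{proposition}
\begin{proof}
We treat the events in order. Let $g$ give the statuses of the persisting cells. It is monotone along adjacent cells by (S2).

Suppose $g(S+j_0)=0$ for some $j_0\notin S$, and declare $S$ outside. For $k\in S$ we have $g(S-k)\le g(S-k+j_0)\le g(S+j_0)=0$, so (S2) holds. A boundary triangle lies on a plane $j\notin S$ with $g(S+j)=1$. It is continued by the boundary face between $S+j_0$ and $S+j_0+j$, so (S3) holds. The case that $g(S-k)=1$ for some $k\in S$ is symmetric.

Otherwise both statuses satisfy (S2). If every $j\notin S$ has a $k\in S$ with $g(S-k+j)=1$, declare $S$ outside. The triangle on $j$ is then continued by the face between $S-k$ and $S-k+j$. If some $j\notin S$ has no such $k$, declare $S$ inside. The triangle on each $k\in S$ is then continued by the face between $S+j$ and $S+j-k$.
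\end{proof}

A \emph{candidate} is a family $(Q_t)$ of bounded polyhedral sets, indexed by a time interval, that is given by a monotone formula near every point of space-time. The formula uses only the moving planes through that point and may be constant. The planes on which its value depends are \emph{active} at the point. A candidate satisfies (S1) and (S2). An event with fewer than four active planes is passive.

\begin{corollary}\label{cor:verify}
Let $(Q_t)_{t_0\le t\le t_1}$ be a candidate all of whose events are forced, where $t_0$ is not an event time. If $Q_{t_0}$ is a union of connected components of $P_{t_0}$, then $P_t\cap Q_{t_0}=Q_t$ for all $t\in[t_0,t_1]$.
\end{corollary}
\begin{proof}
Both families only shrink, and $Q_{t_0}$ has positive distance from the rest of $P_{t_0}$. So both $P_t\cap Q_{t_0}$ and $Q_t$ are unions of cells satisfying (S1), and they agree at time $t_0$. A tetrahedron that appears outside $Q_{t_0}$ belongs to neither. On every other new tetrahedron they agree by Theorem~\ref{thm:forced} and induction over the events.
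\end{proof}

\subsection{Events at a Sharp Edge}

A \emph{blade} is a wedge of rock $\{c\le t,\ c'\le t\}$ whose two planes are symmetric about a fixed \emph{midplane} $M$ and make a small angle $\theta$ with it. Its edge, the \emph{tip}, moves within $M$ at speed $1/\sin\theta$, in a unit direction $u$ perpendicular to the tip. A direction $d$ in $M$ is \emph{forward} if $d\cdot u>0$.

\begin{lemma}\label{lem:blade}
Let $p,q$ be planes whose common line is transversal to $M$, and let $\theta$ be small enough. The event of $c,c',p,q$ is forced if its formula $g$ satisfies one of the following.
\begin{description}
\item[(a)] $g=(p\vee q)\wedge(c\vee c')$.
\item[(b)] $g$ implies $p$, and $p$ strictly decreases in the forward direction of the line $M\cap q$.
\item[(c)] $g=p\vee(q\wedge(c\vee c'))$, the function $p$ strictly increases in the forward direction of $M\cap q$, and $q$ strictly increases in the forward direction of $M\cap p$.
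\end{description}
The threshold for $\theta$ is locally uniform in $p$ and $q$. The conclusion survives a sufficiently small perturbation of the four planes.
\end{lemma}
\begin{proof}
As $\theta\to0$, the vector $\nabla c+\nabla c'$ tends to zero, while $\nabla c,\nabla p,\nabla q$ stay independent. Hence $\lambda_c,\lambda_{c'}\to1/2$, and $S\subseteq\{p,q\}$ by Lemma~\ref{lem:sign}. If $d$ is a forward direction of $M\cap q$, then multiplying the dependence by $d$ gives
\[\lambda_p\,(\nabla p\cdot d)=-(\lambda_c+\lambda_{c'})\,(u\cdot d)\sin\theta<0 .\]
So $p\in S$ if $p$ increases along $d$, and $p\notin S$ if it decreases. The same holds with $p$ and $q$ exchanged.

In (a), the case $S=\{p,q\}$ is a wrap event. Otherwise $g(S+j)=0$ for $j\in\{p,q\}\setminus S$, which is an impact event. In (b) we have $p\notin S$, so $g(S+c)=0$, which is an impact event. In (c) we have $S=\{p,q\}$ and $g(S-q)=1$, which is a shadow event. We used only strict inequalities for the coefficients $\lambda$, and these survive a perturbation.
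\end{proof}

\section{Long Profiles on Few Lines}\label{sec:profiles}

This section constructs the cross-section of the floor in the $(x,z)$-plane. A \emph{seed} is a point $(x_i,z_i)$ together with a slope $\sigma_i>1$. A \emph{profile} is a sequence of seeds with $x_1<\dots<x_N$ such that
\begin{equation}\label{eq:profile}
0<|z_{i+1}-z_i|<\min(\sigma_i,\sigma_{i+1})\,(x_{i+1}-x_i)\qquad(1\le i<N).
\end{equation}
A \emph{grid} is the set of all crossings between finitely many lines of slope $1$ and finitely many lines of slope $-1$. A profile has \emph{type $(r,k)$} if it can be partitioned into at most $r$ \emph{classes} with the following properties. The seeds of a class have a common slope $\sigma$ and form a grid. For each of the four slopes $\pm1,\pm\sigma$, the class is covered by at most $k$ lines of that slope. Translation and uniform scaling preserve all these notions.

\begin{theorem}\label{thm:profile}
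For every $\eps>0$ there is an $r$ such that, for every $k$, some profile of type $(r,k)$ has $\Omega(k^{2-\eps})$ seeds.
\end{theorem}

The proof nests small copies of a pattern, as do the constructions of long monotone paths~\cite{Mat,RT,BRSSS}. It uses the standard sets with small sums of transcendental dilates; see~\cite{KL}. We give the details because we need grids and symmetric pairs of slopes.

\begin{proof}
Introduce coordinates $a,b$ by $x=a+\sqrt2\,b$ and $z=a-\sqrt2\,b$. The grids are exactly the Cartesian products in these coordinates. For $\sigma>1$ let $s(\sigma)=\sqrt2\,(\sigma-1)/(\sigma+1)$. With $s=s(\sigma)$, the form $\sigma x+z$ is proportional to $a+sb$, and $\sigma x-z$ is proportional to $sa+2b$. So the lines of slopes $\pm1,\pm\sigma$ are the level sets of
\begin{equation}\label{eq:forms}
a,\qquad b,\qquad a+sb,\qquad sa+2b .
\end{equation}

Fix an integer $D\ge1$. Let $\beta_1=0$ and $\beta_{l+1}=(2+\beta_l)/(2+1/D)$. We prove the following by induction on $l$, with constants depending only on $l$ and $D$. For every $k$ there is a profile of type $(2l-1,k)$ with $\Omega(k^{\beta_l})$ seeds and at most $l$ different slopes, and the numbers $s(\sigma)$ of these slopes are algebraically independent over $\Q$. Since $\beta_l\to2D/(D+1)$, this proves the theorem. For $l=1$, take one seed with $s(\sigma)$ transcendental.

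Let $\Gamma$ be such a profile for $l$ and $k\ge2$. Let $s_1,\dots,s_l$ be algebraically independent numbers that include those of its slopes. Put $M=\lceil k^{1/D^l}\rceil$. Let $A$ be the set of values at $(s_1,\dots,s_l)$ of all polynomials with degree less than $D$ in each variable and coefficients in $\{0,\dots,M-1\}$. Then $|A|=M^{D^l}$, so $k\le|A|=O(k)$. Counting monomials and coefficients gives
\[|A+s_jA|,\ |s_jA+2A|\ \le\ (3M)^{(D+1)D^{l-1}}=O(k^{1+1/D}),\]
where $s_jA$ and $2A$ denote dilates. Let $G$ be the grid $\{a,b\in A\}$. Since $\sqrt2\notin\Q(s_1,\dots,s_l)$, the points of $G$ have distinct $x$-coordinates and distinct $z$-coordinates. Let $4w$ be the smallest gap between their $x$-coordinates.

Translate $\Gamma$ so that its first and last seeds have $z\ne0$. At every point of $G$, place a copy of $\Gamma$ scaled by a small factor $\rho$. Also place two \emph{guard} seeds at horizontal distance $w$ to the left and to the right of that point. All guards receive one new slope $\sigma$. For small $\rho$, the copy lies between its guards, and \eqref{eq:profile} holds between a guard and the adjacent seed of the copy. Inside a copy, \eqref{eq:profile} is inherited. Between adjacent guards of different points of $G$, it holds for all large $\sigma$. We choose such a $\sigma$ with $s(\sigma)$ transcendental over $\Q(s_1,\dots,s_l)$.

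Each class $C$ of $\Gamma$ gives the class $G+\rho C$. This is a grid, and each form in \eqref{eq:forms} for the slope of $C$ takes $O(k^{1+1/D})\cdot k$ values on it. The left guards and the right guards form two more classes, each a grid of $O(k^2)$ points. The new profile thus has type $(2l+1,O(k^{2+1/D}))$ and $\Omega(k^{2+\beta_l})$ seeds. For a large target value $k'$, choosing $k$ as a small constant times $(k')^{1/(2+1/D)}$ completes the induction. For bounded $k'$, one seed suffices.
\end{proof}

\section{Producing Many Rods from Few Facets}\label{sec:rods}

Fix a profile of type $(r,k)$ with $N$ seeds, with $x_i\in[1/3,2/3]$ and $z_i<0$. Fix also a number $\eta>0$, by which we compress the profile vertically. The four \emph{ideal functions} of seed $i$ are the signed distances, with both orientations, to the two planes
\[z-\eta z_i=\pm\eta\sigma_i(x-x_i).\]
The two functions of the same plane are \emph{opposite}. Composing the ideal functions with the isometry $\iota(x,y,z)=(y,x,-z)$ gives those of the \emph{mirrored seed}. Two affine functions are \emph{$\delta$-close} if their coefficients differ by less than $\delta$.

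\begin{proposition}\label{prop:rods}
For every $\delta>0$ there are a polyhedron $P$ in general position and a non-event time $t_1\in(0,\delta)$ with the following properties. The polyhedron is a ball with $O(rk)$ facets, edges, and vertices. In every shrinking process, some union of components of $P_{t_1}$ equals a \emph{chamber} with $2N$ \emph{rods} removed, where:
\begin{enumerate}
\item The chamber is $\{f\ge t_1\}$ for six functions of $F$ that are $\delta$-close to $x$, $1-x$, $y$, $1-y$, and $Z\pm z$, for some $Z\ge1$.
\item There is one rod for each seed and each mirrored seed. It is $\{f\le t_1\}$ for four functions of $F$ that are $\delta$-close to the ideal ones. Opposite functions $f,f'$ satisfy $f+f'<2t_1$ in the chamber.
\end{enumerate}
\end{proposition}

The rest of this section proves the proposition. Fast blades run past obstacles that cut them into rods. Two slower blades then close the chamber behind the rods.

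\subsection{Stencils}

A \emph{stencil} consists of disjoint parallel segments in the $(x,z)$-plane, each spanning $1/4\le x\le3/4$, and of open strips that are neither vertical nor parallel to the segments. We require that no point of a segment lies on two boundary lines of strips, and that no endpoint lies on one. The \emph{pieces} of the stencil are the components that remain of the segments after the strips are removed.

We build a stencil for each compressed class $C$ of slope $\sigma$. Its segments lie on the lines of slope $\eta\sigma$ through $C$. For each of the slopes $\eta$, $-\eta$, and $-\eta\sigma$, thicken the lines of that slope through $C$ to narrow closed bands. The strips are the gaps between consecutive bands, together with two outer strips that cover the rest of the segments.

Since $C$ is a compressed grid, the bands of slopes $\pm\eta$ overlap only near the points of $C$. Make the bands of slope $-\eta\sigma$ much narrower than the others, and choose the three widths generically. We obtain a stencil with $O(k)$ segments and strips. It has exactly one piece around each point of $C$. This piece is arbitrarily short, and both of its ends lie on boundary lines of slope $-\eta\sigma$. We make the pieces so short that the $x$-ranges of all $N$ of them are disjoint.

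\subsection{The Polyhedron}

Start with the box $[-Y,1]^2\times[-Z,Z]$, where $Y$ and $Z$ are large. We place the following pieces of rock in it.

\subparagraph*{Generators.}
Each stencil gives a \emph{generator}. For each segment, the generator has a blade whose midplane contains the segment and the $y$-direction. The blade stands on the wall $y=-Y$, has its tip in $y=-Y+1$, and is closed at the sides by the planes $x=1/4$ and $x=3/4$.

Write the $m$-th strip as $\{\alpha<\ell<\beta\}$, with $\ell=z-sx$ for its slope $s$, and put $y_0=-Y+3m$. The generator has a \emph{bar} for this strip, which extends from $x=1/8$ to the wall $x=1$. In the coordinates $(\ell,y)$, its cross-section is the hexagon with vertices
\[(\alpha-\mu,y_0),\ (\beta+\mu,y_0),\ (\beta,y_0+2),\ (\beta,y_0+1),\ (\alpha,y_0+1),\ (\alpha,y_0+2);\]
see Figure~\ref{fig:bar}. Besides its cap at $x=1/8$, the bar has a \emph{front} facet, two slanted \emph{outer} facets, two \emph{inner} facets, and a \emph{groove} facet. An inner and an outer facet meet in a \emph{horn}. The \emph{shadow} of the bar at time $t$ is the region where the two inner functions and the groove function all exceed $t$.

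\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
\fill[gray!15] (0,1) rectangle (4,3.2);
\draw[thick,fill=gray!55] (-0.6,0)--(4.6,0)--(4,2)--(4,1)--(0,1)--(0,2)--cycle;
\draw[dashed] (0,2)--(0,3.2);
\draw[dashed] (4,2)--(4,3.2);
\node at (2,2.6) {shadow};
\node[above] at (2,1) {\small groove};
\node[below] at (2,0) {\small front};
\node[left] at (4,1.6) {\small inner};
\node[right] at (4.35,0.9) {\small outer};
\node[right] at (4,2.05) {\small horn};
\draw[->,thick] (-1.6,0)--(-1.6,3) node[above] {$y$};
\end{tikzpicture}
\caption{A bar, seen in the midplane of a blade. The tip moves upward. After it passes the horns, the blade is bounded by the planes of the inner facets (dashed).}\label{fig:bar}
\end{figure}

The \emph{margins} of the strip are the regions $|\ell-\alpha|\le2\mu$ and $|\ell-\beta|\le2\mu$. We choose $\mu$ so small that the margins of all strips of a stencil meet each segment in pairwise disjoint sets that avoid its endpoints.

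To keep the generators apart, shear the $j$-th one by $z\mapsto z+jKy/Y$. Here $K$ is more than twice the height of a horizontal slab containing all unsheared generators, so $K$ does not depend on $Y$. We shear the midplanes and tips, and then build the blades symmetrically about the new midplanes. For large $Y$, all bars lie in $y<-Y/2$, where different generators are vertically separated. In $y\ge-Y/2$, only the extruded pieces will be present, and they have disjoint $x$-ranges. The shears are arbitrarily small for large $Y$.

We add the images of all generators under $\iota$. Seen from above, the regions swept by the two families overlap only within $[0,1]^2$. There the first family stays in $z<0$ and the second in $z>0$. We take $Z$ so large that all generators stay far from the top and the bottom of the box.

\subparagraph*{Shutters.}
The \emph{shutters} are two blades with vertical tips that span the full height of the box. The first has midplane $y=0$, stands on the wall $x=1$, and has its tip at $x=0.9$. The second has midplane $x=0$, stands on the wall $y=1$, and has its tip at $y=0.9$.

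\subparagraph*{Parameters.}
With all this fixed, choose $t_1>0$ very small. Then choose the angles $\theta_2$ of the second shutter, $\theta_1$ of the first shutter, and $\theta_0$ of the generator blades, with $\theta_0\ll\theta_1\ll\theta_2\ll t_1$. This gives the following schedule. The generator tips leave the box before either shutter tip has moved by $0.1$. The first shutter reaches $x=-Y$ before the second tip has moved by $0.1$. The second tip passes $y=0$ before time $t_1$. Finally, perturb all planes into general position, by an amount much smaller than all other parameters and so that $t_1$ is not an event time.

For $0\le t\le t_1$, move all planes to time $t$. Let $Q_t$ be the closure of the box minus the following sets:
\begin{itemize}
\item each bar, that is, the region where its front, outer, and cap functions are at most $t$, minus its own shadow;
\item each generator blade, minus the shadows of all bars of its own generator;
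\item the first shutter, and the part of the second shutter in $y\ge0$.
\end{itemize}
By the time the second shutter reaches $y=0$, that plane is buried in the first shutter. Hence $(Q_t)$ is a candidate. Let $P=Q_0$. It is a box with $O(rk)$ disjoint dents, each a prism of constant complexity attached along a disk. So $P$ is a ball of complexity $O(rk)$, and each of its vertices lies on three facets.

\subsection{Verification of the Events}

\begin{proof}[Proof of Proposition~\ref{prop:rods}]
We show that all events of $(Q_t)$ are forced. Since $t_1$ is small, the box and the bars keep their shape, and all blades stay close to their midplanes. An \emph{end plane} of a generator blade is one of its two side planes, or an inner plane of a bar that it has already passed. By the choice of $\mu$, at most one end plane is active at a point, and none is active at an edge of a later bar. A blade is not active at a groove facet or its edges, because the bar covers everything there that is not in the shadow.

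The two planes of a blade are active together only on its tip. At a point on no tip, at most three planes are active. Indeed, a generator blade contributes one plane there, and it meets either at most two planes of a bar, or at most one end plane and one facet of a bar, wall, or shutter. Away from the generator blades, such a point lies on at most three facets of the box, the bars, and the shutters.

Thus every non-passive event lies on a tip, with planes $c,c'$, and involves two further planes $p,q$. The possibilities are as follows. In each of them, the line $p\cap q$ is transversal to the midplane.
\begin{enumerate}
\item A generator tip reaches a front facet $p$, or the far wall $p$, at an end plane $q$. The formula is $p\wedge(q\vee c\vee c')$, and $p$ decreases in the forward direction along $q$. Lemma~\ref{lem:blade}(b) applies.
\item A generator tip crosses the edge between a front facet $p$ and an outer facet $q$. The formula is $(p\vee q)\wedge(c\vee c')$, and Lemma~\ref{lem:blade}(a) applies.
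\item A generator tip crosses a horn, with inner plane $p$ and outer plane $q$. The formula is $p\vee(q\wedge(c\vee c'))$. At the horn $\ell=\beta$, up to positive factors and additive constants, $p=-\ell$ and $q=\ell+\mu y/2$. Each of them increases with $y$ when the other is held fixed, and the other horn is symmetric. Lemma~\ref{lem:blade}(c) applies.
\item A shutter tip crosses an edge of a rod, formed by a plane $p$ of a generator blade and an end plane $q$. By the schedule, the generator tip has already left the box. The formula is $(p\vee q)\wedge(c\vee c')$, and Lemma~\ref{lem:blade}(a) applies.
\item A shutter tip reaches a plane $p$ at the top or bottom $q$ of the box, where $p$ is the wall $x=-Y$ or a facet of the first shutter. The formula is $p\wedge q\wedge(c\vee c')$, and Lemma~\ref{lem:blade}(b) applies.
\end{enumerate}
This list rests on positive distances between the features involved, so the final perturbation does not change it. Corollary~\ref{cor:verify} gives $P_t=Q_t$ for $t\le t_1$.

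At time $t_1$, the shutters separate $Q_{t_1}\cap\{x>0,\ y>0\}$ from the rest of $Q_{t_1}$. This part is a chamber as in item~1, minus one rod for each piece and each mirrored piece. A rod is bounded by the two planes of its blade and the two inner planes at the ends of its piece. These functions are $\delta$-close to the ideal ones if the bands are narrow, $Y$ is large, and $\theta_0$ is small. Before the perturbation, the sum of the two inner functions is a negative constant, and the sum of the two blade functions is $O(\theta_0)$ throughout the box. Both sums are therefore less than $2t_1$.
\end{proof}

\section{The Collapse of the Chamber}\label{sec:chamber}

We now follow the process inside the chamber. What happens in the other components is irrelevant, by Corollary~\ref{cor:verify}. We first describe the limit $\eta,\delta\to0$.

Take a profile with $N$ seeds, scaled so that $x_i\in[1/3,2/3]$. Let $C$ exceed all slopes and all height differences. Translate the profile vertically so that $|z_i+3C|\le C$ for all $i$. Define
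\[K_i(x,z)=|z-z_i|+\sigma_i|x-x_i| .\]
This is the maximum of four affine functions. We call two of them \emph{upper} and two \emph{lower}, according to the sign of their $z$-coefficient. The set $\{K_i\le t\}$ is a growing rhombus. Let
\[K=\min(K_i,K_{i+1})\quad\text{on } x_i\le x\le x_{i+1},\]
with $K=K_1$ on $x\le x_1$ and $K=K_N$ on $x\ge x_N$. By \eqref{eq:profile}, the differences $K_{i\pm1}-K_i$ are bounded below by a positive constant on the line $x=x_i$. So $K$ is well defined, and $K=K_i$ near this line. The \emph{limit model} is
\[L_t=\{(x,y,z)\in[0,1]^2\times\R \mid K(x,z)\ge t,\ K(y,-z)\ge t\}.\]
Its \emph{floor planes} come from $K(x,z)$, its \emph{ceiling planes} come from $K(y,-z)$, and its four walls have speed zero.

\begin{lemma}\label{lem:limit}
For $t>0$, at most four planes are active at any point of the limit model. If four are active, their gradients span $\R^3$, and every sufficiently small generic perturbation of them gives an impact event.
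\end{lemma}
\begin{proof}
First suppose that no ceiling plane is active. The case of no floor plane is symmetric. Two planes of one rhombus $i$ are active together only at $x=x_i$ or at $z=z_i$. At $x=x_i$, the only further active plane can be a wall $y\in\{0,1\}$. Adjacent seeds have different heights. So more than three planes are active only if a side corner of a rhombus, with planes $u$ and $d$, meets one plane $e$ on a wall $w$ of the form $y\in\{0,1\}$. Here $e$ belongs to the adjacent rhombus or is a wall $x\in\{0,1\}$. The formula is $g=(u\vee d)\wedge e\wedge w$.

Up to reflections in $x$ and $z$, the gradients in the $(x,z)$-plane are $\nabla u=(\sigma,1)$ and $\nabla d=(\sigma,-1)$, with $\nabla e=(-\sigma',-1)$ or $\nabla e=(-1,0)$. The dependence is, respectively,
\[(\sigma'+\sigma)\nabla u+(\sigma'-\sigma)\nabla d+2\sigma\nabla e=0
\qquad\text{or}\qquad \nabla u+\nabla d+2\sigma\nabla e=0 .\]
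In both cases the coefficients, weighted by the speeds, have a positive sum, and those of $u$ and $e$ are positive. So $u,e\notin S$ after any small perturbation, and $g(S+u)=0$.

Now suppose that both a floor plane and a ceiling plane are active, so $K(x,z)=K(y,-z)$. Since $-C\le K(x,z)-|z+3C|\le2C$, this implies $|z|\le3C/2$. Thus all active floor planes have $z$-coefficient $1$, and all active ceiling planes have $z$-coefficient $-1$. Two floor planes are active only if $x\notin\{0,1\}$, and then their $x$-coefficients have opposite signs. The same holds for the ceiling and $y$.

Hence at most two of the floor planes and $x$-walls are active, and at most two of the ceiling planes and $y$-walls. If four are active, their gradients span $\R^3$. In the dependence, the coefficients of the floor planes have a common strict sign, because the $x$-components cancel. The same is true for the ceiling planes. The two signs agree because the $z$-components cancel. So $S$ contains only walls. For a floor plane $j$, the set $S+j$ contains no ceiling plane, and therefore $g(S+j)=0$.
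\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:profile}, there is a profile of type $(r,k)$ with $N=\Omega(k^{2-\eps/2})$ seeds, where $r$ depends only on $\eps$. Position it as above. Apply Proposition~\ref{prop:rods} with a small $\eta$ and with $\delta\ll\eta$. The polyhedron has complexity $O(rk)$, so we may take $k=\Theta(n)$.

From now on, measure $z$ and $t$ in units of $\eta$. As $\eta\to0$ and $\delta/\eta\to0$, the moving planes of the rods and the four side walls of the chamber converge to those of the limit model. We consider times $t\le5C$. The rods then stay in $|z|\le10C$, far from the top and the bottom of the chamber.

Define a candidate $(Q_t)$ in the chamber by the formula for $L_t$, with every limit plane replaced by the corresponding actual plane. It is well defined across the planes $x=x_i$ and $y=x_i$, because the strict inequalities $K_{i\pm1}>K_i$ survive. Fix $t_*>0$ so small that the rhombi $\{K_i\le2t_*\}$ lie in $z<0$ and have disjoint $x$-ranges inside $(0,1)$. From the starting time $t_1/\eta$ until time $t_*$, the set $Q_t$ is the chamber minus $2N$ disjoint rods. In particular, it starts as a union of components of the offset. Opposite planes of a rod are never active together, by item~2 of Proposition~\ref{prop:rods}. So at most three planes are active at any point, and all events up to time $t_*$ are passive.

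For later times, cover the compact set $[0,1]^2\times[-10C,10C]\times[t_*,5C]$ by finitely many small neighborhoods. In each of them, the limit model is given by its formula at the center of the neighborhood. For small $\eta$ and $\delta/\eta$, the candidate is given by the same formulas in the actual planes. By Lemma~\ref{lem:limit}, each of its events is passive or an impact event. By Corollary~\ref{cor:verify}, every shrinking process agrees with $(Q_t)$ in the chamber until time $5C$.

Finally, consider any two seeds $i$ and $j$. Let $u,u'$ be the upper planes of rhombus $i$, and let $d,d'$ be the mirror images of the upper planes of rhombus $j$. In the limit model, these four hyperplanes of space-time meet transversally at
\[(x,y,z)=\Bigl(x_i,\ x_j,\ \frac{z_i-z_j}{2}\Bigr),\qquad t=-\frac{z_i+z_j}{2}\in[2C,4C].\]
The formula there is $(u\vee u')\wedge(d\vee d')$. The actual planes have an event nearby, with the same formula. At this event two reflex edges collide and four new vertices of the offset appear, so it is a node of the skeleton. Different pairs $(i,j)$ give different nodes. The skeleton therefore has at least $N^2=\Omega(n^{4-\eps})$ nodes.
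\end{proof}

\section{Algorithmic Outlook and Related Aspects}

\subsection{The Complexity of a Single Offset}

Section~\ref{sec:rods} alone settles the corresponding question for one offset.

\begin{theorem}\label{thm:offset}
The maximum number of vertices of an offset of a polyhedron in general position with at most $n$ facets is $\Theta(n^3)$.
\end{theorem}
\begin{proof}
Every vertex of $P_t$ is a vertex of $\A(t)$, which gives the upper bound. For the lower bound, take a stencil with $k$ horizontal segments and $k$ narrow disjoint strips of slope $1$, each crossing all segments. It has $k(k+1)$ pieces. Build its generator, with no shear and no mirror image. In place of the two shutters, use $k$ parallel copies of the first one, with midplanes $y=j/(k+1)$ for $0\le j<k$.

This polyhedron has $O(k)$ facets. Up to time $t_1$, its non-passive events are of the five kinds listed in the proof of Proposition~\ref{prop:rods}, so they are forced. At time $t_1$, each of the $k(k+1)$ rods passes through each of the $k$ shutters. Hence $P_{t_1}$ has at least $k^3$ vertices.
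\end{proof}

\subsection{Algorithmic Outlook}

By Theorem~\ref{thm:main}, any algorithm that outputs a straight skeleton explicitly needs $n^{4-o(1)}$ time in the worst case. Sorting all $O(n^4)$ events of $\A(t)$ and handling each as in Proposition~\ref{prop:exist} therefore already attains the optimal exponent. A substantially faster algorithm must be output-sensitive or must restrict the input.

Our construction needs extremely sharp reflex edges. We do not know the worst-case complexity when the angles between facet planes are restricted, for example to a fixed set of facet directions beyond the orthogonal case of~\cite{BEGV}. It also remains open whether the factor $n^{\eps}$ in Theorem~\ref{thm:main} can be removed. With our method, this would require monotone paths of quadratic length in line arrangements.

\end{document}
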